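\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\be}{\beta}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lc}{\operatorname{lc}}

\begin{document}
\centerline{\bf Semigroups of Legendrian Branches of Fixed Multiplicity}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The semigroups of the branches in $\C^d$ of a given multiplicity are
characterized by a computable finite list of linear inequalities and
congruences. For Legendrian branches of multiplicity $200$ no such list
exists, and it is undecidable whether a linear system has a solution in
Legendrian semigroups.
\end{abstract}

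\section{Introduction}

The numerical semigroups of plane branches are known (see Bresinsky
\cite{bre} and Teissier's appendix to \cite{zar}). Castellanos \cite{cas} and
Montgomery \cite{mon} raised the corresponding problem for space branches.
Montgomery proposed to treat one multiplicity at a time, and solved the case
of multiplicity four by linear inequalities on the Ap\'ery set. He also asked
which semigroups come from Legendrian curves, and announced the answer up to
multiplicity four. Ara\'ujo and Neto \cite{an} had found the semigroup of the
conormal of a generic plane branch with one characteristic exponent. We know
of no characterization, for space branches or for Legendrian branches, in a
multiplicity greater than four.

We show here that the two questions have opposite answers. For branches in
$\C^d$ there is a description by linear inequalities and congruences in every
multiplicity, and an algorithm produces it. For Legendrian branches there is no
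such description when the multiplicity is divisible by $200$. In these
multiplicities, linear conditions on finitely many Legendrian semigroups
define all recursively enumerable sets. The cause is an integer that drops out
of the semigroup exactly when the cross-ratio of four characteristic exponents
of the plane projection equals $3$.

Section 2 fixes the notation and gives generators for the ring of a Legendrian
branch. Section 3 treats space branches (theorem \ref{space}), by a standard
use of quantifier elimination in valued fields. Section 4 contains two
examples. In section 5 we prove the cross-ratio criterion (theorem
\ref{cross}), and in section 6 we deduce undecidability (theorem \ref{undec}).
The idea that the operator $t\,d/dt$ turns exponents into coefficients, and so
leads to Hilbert's tenth problem, is an old one in the theory of algebraic
differential equations (see \cite{dl}).

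\section{Branches and their semigroups}

A \emph{branch} in $\C^d$ is an irreducible curve germ at the origin. Let
$(y_1(t),\ldots,y_d(t))$ be its normalization. The \emph{ring} of the branch is
$R=\C[[y_1,\ldots,y_d]]\subset\C[[t]]$. Its \emph{semigroup} $S$ is the set of
orders of the nonzero elements of $R$. The least positive element $m$ of $S$ is
the \emph{multiplicity}. We assume $m\ge 2$.

Given $j\in\Z$, let $a_j$ be the least element of $S$ congruent to $j$ modulo
$m$. The \emph{Ap\'ery vector} $(a_1,\ldots,a_{m-1})$ determines $S$. It is not
changed when the $y_i$ are truncated at an order greater than all the $a_j$.
Formal and convergent parametrizations therefore give the same semigroups.

A branch in $\C^3$, with coordinates $(x,y,p)$, is \emph{Legendrian} if
$dy-p\,dx$ vanishes on it. Let $\mathcal E_{m,d}\subset\N^{m-1}$ be the set of
Ap\'ery vectors of the branches of multiplicity $m$ in $\C^d$. Let
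$\mathcal L_m\subset\mathcal E_{m,3}$ be the set of Ap\'ery vectors of the
Legendrian branches of multiplicity $m$. A subset of $\N^r$ is
\emph{semilinear} if it is a finite union of sets, each defined by finitely
many linear inequalities and congruences with integer coefficients.

From now on we write
\[
x=t^m,\qquad O=\C[[x]],\qquad K=\C((x)),\qquad D=t\,\frac{d}{dt}.
\]
The $O$-module $\C[[t]]$ is free of rank $m$, so its submodules are closed. In
particular $\C[[x,y_2,\ldots,y_d]]=O[y_2,\ldots,y_d]$.

Let $\ord f$ and $\lc f$ be the order and the leading coefficient of a nonzero
series $f\in\C((t))$. Set $\ord 0=\infty$. The \emph{class} of $f\neq0$ is the
residue of $\ord f$ modulo $m$. If $f_1,\ldots,f_r$ have different classes and
$o_i\in K$, then $\ord\sum o_if_i=\min\ord(o_if_i)$. Hence
\begin{equation}\label{count}
\text{at most $r$ classes occur in a $K$-subspace spanned by $r$ series.}
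\end{equation}

Let $B$ be a finite set of series with different classes. Cancelling leading
terms one after the other, as in the theory of standard bases \cite{hh}, we
obtain from any series $f$ a series
\[
\bar f=f-\sum_{M\in B}o_MM,\qquad o_M\in K,\qquad \ord(o_MM)\ge\ord f,
\]
that is either zero or has a class that does not occur in $B$. We call $\bar f$
a \emph{reduction} of $f$ by $B$. If $\ord f\ge\ord M$ for all $M\in B$, the
coefficients $o_M$ belong to $O$.

Suppose that $R=O[p,z]$, with $\ord z\ge\ord p=b$. Let $R_n$ be the $O$-module
spanned by the monomials $p^jz^l$ with $j+l\le n$. The remaining monomials have
order at least $(n+1)b$. Hence
\begin{equation}\label{low}
\text{each element of $S$ below $(n+1)b$ is the order of an element of $R_n$.}
\end{equation}

The series $z$ of the next lemma is a variant of Zariski's differential
\cite{zar}, which is used as a function on the conormal in \cite{an}.

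\begin{lemma}\label{position}
The semigroup of a Legendrian branch of multiplicity $m$ is also the semigroup
of a Legendrian branch
\begin{equation}\label{param}
x=t^m,\qquad y=\sum_{i\ge e}y_it^i,\qquad p=\frac{Dy}{mx},
\end{equation}
where $e>2m$, $y_e\ne0$, and $y_i=0$ when $m$ divides $i$. For such a branch
write $y=wt^e+y^+$, where $w\in O$ and no exponent of $y^+$ is congruent to $e$
modulo $m$. Set $\varphi=e+Dw/w$ and
\[
z=Dy-\varphi y=(D-\varphi)y^+.
\]
Then $R=O[p,z]$ and $\ord z=\ord y^+>e$.
\end{lemma}
Proof. If $x$ or $p$ vanishes on the branch then so does $y$, and the branch is
smooth. Hence $\ord y=\ord x+\ord p$. The Legendre transformation
$(x,y,p)\mapsto(p,xp-y,x)$ preserves the ring and the Legendrian condition. We
may therefore suppose that $m=\ord x\le\ord p$, and choose $t$ such that
$x=t^m$.

Let $\psi(x)\in x^2O$ be the sum of the terms of $y$ with exponent divisible by
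$m$. Replacing $(y,p)$ by $(y-\psi,p-\psi')$ does not change the ring and gives
(\ref{param}). Finally, $(D-\varphi)(wt^e)=0$ and $\varphi\in e+xO$ is a unit of
$O$. Thus $y=(mxp-z)/\varphi$ and $\ord z=\ord y^+$.
q.e.d.

\section{The semigroups of space branches}

We regard $K$ as a valued field with value group $(\Z,+,<)$ and valuation
$\ord_x$. We use three classical results.

\begin{enumerate}
\item[(a)] The first order theory of $(\Z,+,<)$ is decidable and has effective
quantifier elimination, once congruences are added to the language. The subsets
of $\N^r$ definable in it are exactly the semilinear ones (Presburger
\cite{pre}).
\item[(b)] In henselian valued fields of residue characteristic zero with an
angular component, quantifiers over the field can be eliminated (Pas
\cite{pas}). In particular, a subset of $\Z^r$ that is definable without
parameters in the valued field $K$ is definable in $(\Z,+,<)$.
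\item[(c)] The first order theory of the valued field $K$ is decidable (Ax and
Kochen \cite{ak}, Ershov \cite{ers}).
\end{enumerate}

\begin{theorem}\label{space}
The set $\mathcal E_{m,d}$ is semilinear for all $m,d\ge2$. There is an
algorithm that computes, from $m$ and $d$, inequalities and congruences that
define it.
\end{theorem}
Proof. After a permutation of the coordinates, a branch of multiplicity $m$ is
given by $x=t^m$ and
\[
y_i=\sum_{j=0}^{m-1}y_{ij}t^j,\qquad y_{ij}\in xO,\qquad 2\le i\le d.
\]
By the Cayley--Hamilton theorem each $y_i$ is a root of a monic polynomial of
degree $m$ over $O$. Hence $R$ is spanned over $O$ by the monomials
$y^\alpha=y_2^{\alpha_2}\cdots y_d^{\alpha_d}$ with $0\le\alpha_i<m$. Write
\[
f=\sum_\alpha o_\alpha y^\alpha=\sum_{j=0}^{m-1}f_jt^j,\qquad o_\alpha,f_j\in O.
\]
The $f_j$ are explicit polynomials with integer coefficients in $x$, the
$y_{ij}$ and the $o_\alpha$. Moreover $\ord f=\min_j(m\ord_xf_j+j)$. The
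statement ``$n\in S$'' is thus a first order formula in $n$, $x$ and the
$y_{ij}$.

A vector $(a_1,\ldots,a_{m-1})$ belongs to $\mathcal E_{m,d}$ if and only if
$a_j\equiv j \pmod m$ for all $j$ and there are $y_{ij}\in xO$ for which
\[
a_j\in S,\qquad a_j-m\notin S,\qquad 1\le j\le m-1.
\]
Notice that these conditions force the parametrization to be primitive. Any two
uniformizers of $K$ are related by an automorphism that preserves the
valuation. We may therefore replace the parameter $x$ by an existential
quantifier over the elements of valuation $1$. This gives an explicit formula
without parameters that defines $\mathcal E_{m,d}$. By (a) and (b) the set is
semilinear.

To compute a description, list all the descriptions of semilinear subsets of
$\N^{m-1}$. Test each one for equivalence with our formula, using (c). The
procedure stops, since one of them is equivalent to it.
q.e.d.

\begin{corollary}\label{spacedec}
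The Ap\'ery vectors of the semigroups of multiplicity $m$ that occur in
$\C^{d+1}$ but not in $\C^{d}$ form a computable semilinear set. One can decide
whether a finite system of linear equations and inequalities with integer
coefficients, whose unknowns are natural numbers and vectors of
$\mathcal E_{m,d}$, has a solution.
\end{corollary}

\section{Examples}

\begin{example}
Let $S$ have multiplicity $3$, and let $b<c\le2b$ be the entries of its Ap\'ery
vector. By lemma \ref{position} and $(\ref{low})$, a Legendrian branch of
multiplicity $3$ has $b=e-3$ and $c=\min(2b,\ord z)$. The branches with
$y=t^{b+3}$ and $y=t^{b+3}+t^c$ now show that $S$ is Legendrian if and only if
$c=2b$ or $c>b+3$. In this well known case the contact condition only adds
linear constraints.
\end{example}

\begin{example}
Take $k\in\{20,220,420,620\}$ and consider the Legendrian branch with
\[
x=t^{200},\qquad y=t^{5280}+t^{5280+k}\,(1+t^{10}+t^{31}).
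\]
The exponents of these four branches have the same residues modulo $200$. By
lemmata \ref{frame} and \ref{legframe} below, the integer $31731+6k$ belongs to
the semigroup unless
\[
\frac{31\,(k+10)}{10\,(k+31)}=3.
\]
It is a gap for $k=620$ and for none of the other three values.
\end{example}

\section{The cross-ratio of the characteristic exponents}

In this section $m=20q$, with $q\ge2$, and
\[
C=\{0,2,10,11,12,13,18\}\subset\Z/20\Z.
\]
Given integers $\be_1<\be_2<\be_3<\be_4$, set
\begin{equation}\label{bchv}
b=\be_1-m,\qquad c=\be_2,\qquad h=\be_2+\be_3,\qquad v=\be_4-\be_3,
\end{equation}
\begin{equation}\label{chi}
\chi(\be)=\frac{(\be_4-\be_2)(\be_3-\be_1)}{(\be_3-\be_2)(\be_4-\be_1)}
=1+\frac{(\be_2-\be_1)(\be_4-\be_3)}{(\be_3-\be_2)(\be_4-\be_1)}.
\end{equation}
We say that $\be$ is \emph{admissible} if
\[
(\be_1,\be_2,\be_3)\equiv(8q,10q,11q)\pmod m,\qquad \gcd(\be_4,q)=1,\qquad
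3h+v<7b.
\]
In this case $m<b$, $c<2b$ and $h<3b$. A numerical semigroup of multiplicity
$m$ is \emph{of type} $\be$ if it satisfies the following linear conditions.
\begin{enumerate}
\item[(T1)] $a_{8q}=b=\min(a_1,\ldots,a_{m-1})$, \ $a_{10q}=c$ \ and \ $a_q=h$.
\item[(T2)] $a_{v+jq}<7b$ for all $j\in C$, and $a_v=b+c+2h+v$.
\item[(T3)] $a_{v+3q}>3h+v$.
\end{enumerate}
Condition (T3) says that $3h+v$ is a gap. Our aim is to decide which types
occur for Legendrian branches. We will see that (T1) and (T2) determine the
first four characteristic exponents, and that (T3) imposes an equation on them.

Given a divisor $d$ of $m$, let $\pi_df$ be the sum of the terms of $f$ whose
exponents are not divisible by $d$. The map $\pi_d$ is $K$-linear and commutes
with $D$. Given $u>0$, let $T_{d,u}$ be the set of nonzero series $f$ such that
$\ord\pi_df\ge\ord f+u$. For $f\in T_{d,u}$ define $\sigma(f)\in\C$ by
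\[
\pi_df=\sigma(f)\,\lc(f)\,t^{\ord f+u}+\cdots .
\]
Here and below the dots stand for terms of higher order. We have
\[
\pi_d(fg)=(f-\pi_df)\,\pi_dg+(g-\pi_dg)\,\pi_df+\pi_d(\pi_df\,\pi_dg).
\]
Hence $T_{d,u}$ is closed under products and
\begin{equation}\label{sigma}
\sigma(fg)=\sigma(f)+\sigma(g).
\end{equation}
It contains $K\setminus\{0\}$, on which $\sigma$ vanishes.

Let $b,c,h,v$ be positive integers such that
\[
(b,c,h)\equiv(8q,10q,q)\pmod m,\qquad b+m<c,\qquad 2c<h,\qquad q\nmid v.
\]
A \emph{frame} with \emph{invariants} $(b,c,h,v)$ and \emph{ratio} $\chi$ is a
quadruple $(p,z,H,G)$ of power series with the following properties.
\begin{enumerate}
\item[(F1)] The orders of $p,z,H,G$ are $b$, $c$, $h$ and $4b+h-c$.
\item[(F2)] $H-z^2$ is an $O$-linear combination of $1,p,z,p^2,pz$. The series
$G$ is an $O$-linear combination of $p^5$ and the $p^jz^l$ with $j\le4$, $l\le1$.
\item[(F3)] The four series belong to $T_{q,v}$, with
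$\sigma(p)=\sigma(z)=0$, $\sigma(H)\neq0$ and $\sigma(G)=\chi\,\sigma(H)$.
Moreover $\chi\ne1$.
\end{enumerate}

\begin{lemma}\label{frame}
Let $(p,z,H,G)$ be a frame with invariants $(b,c,h,v)$ and ratio $\chi$. Let $S$
be the semigroup of a branch of multiplicity $m$ with ring $R=O[p,z]$.
\begin{enumerate}
\item[\rm (i)] The elements of $S$ below $7b$ that are not divisible by $q$ lie
in the classes $v+jq$, $j\in C$, and in at most one further class.
\item[\rm (ii)] If $a_v<7b$, then $a_v=b+c+2h+v$.
\item[\rm (iii)] Assume that $3h+v<7b$. Then {\rm (T1)} and {\rm (T2)} hold, and
{\rm (T3)} holds if and only if $\chi=3$.
\end{enumerate}
\end{lemma}
Proof. The classes of $p,z,H,G$ are $8q,10q,q,3q$. Let $B$ consist of $G$ and
the products $p^jz^lH^i$ with $j\le4$, $l\le1$, $i\le1$ and
$(j,l,i)\neq(4,1,1)$. The omitted product has class $3q$. Each of the twenty
classes divisible by $q$ thus occurs exactly once in $B$. The orders of the
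elements of $B$ are at most $n_0=3b+c+h$.

In each row of the following table, $f$ has the same class as the element $M_f$
of $B$. We write $\theta=\sigma(H)$ and use (\ref{sigma}).
\[
\begin{array}{c|c|c|c|c}
f & M_f & \text{class} & \sigma(f) & \sigma(M_f)\\ \hline
H^2    & p^4z & 2q  & 2\theta    & 0\\
pH^2   & z    & 10q & 2\theta    & 0\\
pG     & zH   & 11q & \chi\theta & \theta\\
zH^2   & p^4  & 12q & 2\theta    & 0\\
zG     & p^4H & 13q & \chi\theta & \theta\\
p^2H^2 & pz   & 18q & 2\theta    & 0\\
pzH^2  & 1    & 0   & 2\theta    & 0\\
H^3    & G    & 3q  & 3\theta    & \chi\theta
\end{array}
\]
Let $\bar f=f-\sum o_MM$ be a reduction of $f$ by $B$. The summand with $M=M_f$
has the same leading term as $f$. The other summands have greater order, and
each is zero or lies in $T_{q,v}$. Therefore
\[
\pi_q\bar f=\bigl(\sigma(f)-\sigma(M_f)\bigr)\,\lc(f)\,t^{\ord f+v}+\cdots .
\]
The series $\bar f$ is zero or has order not divisible by $q$. Hence
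$\ord\bar f=\ord\pi_q\bar f$. In the first seven rows we get
\begin{equation}\label{seven}
\ord\bar f=\ord f+v.
\end{equation}
Let $F_0$ and $F_3$ be the reductions of $pzH^2$ and $H^3$. The last row gives
\begin{equation}\label{eight}
\ord F_3=3h+v\quad\text{if }\chi\ne3,\qquad\quad
\ord F_3>3h+v\quad\text{if }\chi=3.
\end{equation}
Since $pzH^2$ and $H^3$ have order at least $n_0$, both $F_0$ and $F_3$ belong
to $R$. Notice that $\ord F_0=b+c+2h+v<3h+v$.

Let $W$ be the $K$-subspace spanned by the $26$ monomials $p^jz^l$ with
$j+l\le6$, other than $pz^5$ and $z^6$. By (F2), $W$ contains $B$ and the series
$f$ of the first six rows. It therefore contains their reductions. By
(\ref{seven}), the following $26$ classes occur in $W$:
\begin{equation}\label{classes}
jq,\quad j\in\Z/20\Z;\qquad\quad v+jq,\quad j\in C\setminus\{0\}.
\end{equation}
By (\ref{count}) no other class occurs in $W$. For the same reason, the only
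further class in $W+KF_0$ is $v$.

By (F2) we have $F_0\in pz^5+W$ and $F_3\in z^6+O\,pz^5+W$. It follows from
(\ref{low}) that each $n\in S$ with $n<7b$ can be written as
\begin{equation}\label{decomp}
n=\ord(g+o_0F_0+o_3F_3),\qquad g\in W,\qquad o_0,o_3\in O.
\end{equation}
At most $28$ classes occur in $W+KF_0+KF_3$, and we have listed $27$ of them.
This proves (i).

Since $F_0\in R$, we have $a_v\le\ord F_0$. Suppose that $a_v<7b$ and
$a_v<\ord F_0$. Then (\ref{decomp}) gives $a_v=\ord g$ with $g\in W$. But the
class $v$ is not among the classes (\ref{classes}). This proves (ii).

Assume now that $3h+v<7b$. Then $c<h<3b$. The module $R_2$ is spanned by
$1,p,z,p^2,pz,H$, which have different classes. So (T1) follows from
(\ref{low}).

Each series $f$ of the table has order at most $3h$. Multiply it by a
nonnegative power of $x$ that brings its order into the interval $(3h-m,3h]$.
We have $3h-m\ge n_0$, because $2h>4c>c+3b+m$. Hence the same power of $x$ times
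$\bar f$ lies in $R$. By (\ref{seven}), $a_{v+jq}\le3h+v<7b$ for $j\in C$.
Together with (ii) this gives (T2).

If $\chi\ne3$, then $3h+v\in S$ by (\ref{eight}). If $\chi=3$ and $3h+v\in S$,
then (\ref{eight}) and (\ref{decomp}) show that the class $v+3q$ occurs in
$W+KF_0$. This is false, since $3\notin C$.
q.e.d.

\medskip
We now compute the ratio of the frames that come from Legendrian branches.

\begin{lemma}\label{legframe}
Consider a Legendrian branch $(\ref{param})$, with $z$ as in lemma
\ref{position}. Assume that $p$ and $z$ have classes $8q$ and $10q$. Assume
also that a reduction $H$ of $z^2$ by $\{1,p,z,p^2,pz\}$ has class $q$. Let
$\be_1,\ldots,\be_4$ be the least exponents of $y$ that are not divisible by
$m$, $4q$, $2q$ and $q$, respectively. Then $\be_1<\be_2<\be_3<\be_4$, and
there is a series $G$ such that $(p,z,H,G)$ is a frame with invariants
$(\ref{bchv})$ and ratio $\chi(\be)$.
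\end{lemma}
Proof. The $\be_i$ exist because the parametrization is primitive. Set
$b=\ord p=e-m$ and $c=\ord z$. The exponents of $y$ below $c$ are congruent to
$e\equiv8q$ modulo $m$, and $c\equiv10q$. Hence $\be_1=e$, $\be_2=c$ and
$c<\be_3\le\be_4$.

We treat the two pairs $(d,s)=(2q,\be_3)$ and $(d,s)=(q,\be_4)$ at the same
time. We have
\[
\pi_dp=\frac sm\,y_s\,t^{s-m}+\cdots,\qquad \pi_dz=(s-e)\,y_s\,t^s+\cdots .
\]
Thus $p\in T_{d,s-e}$, and every monomial in $p$ and $z$ lies in $T_{d,s-c}$.

Write $H=z^2-\sum o_MM$. The $o_M$ belong to $O$, since $\ord M\le2c$. The map
$\pi_d$ kills the summand with $M=1$. The other summands have order greater
than $2c$, because the class of $z^2$ is $0$. Hence
\begin{equation}\label{piH}
\pi_dH=2\lc(z)\,(s-e)\,y_s\,t^{c+s}+\cdots .
\end{equation}
The order of $H$ is not divisible by $2q$, so $H$ and $\pi_{2q}H$ have the same
leading term. Therefore $\ord H=c+\be_3$ and $\be_3\equiv11q\pmod m$. In
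particular $q$ divides $\be_3$, and $\be_3<\be_4$.

Let us construct $G$. Set $P=D(wt^e)/(mx)$ and $\lambda=\lc(p)^4$. Then
$P^5\in O$ and $p-P=(c/m)\,y_c\,t^{c-m}+\cdots$. Hence
\[
x(p^5-P^5)=\frac{5c}{m}\,\lambda\,y_c\,t^{4b+c}+\cdots,\qquad
p^4z=(c-e)\,\lambda\,y_c\,t^{4b+c}+\cdots .
\]
The series
\[
G_0=x(p^5-P^5)-\frac{5c}{m(c-e)}\,p^4z
\]
therefore has order greater than $4b+c$. Let $G$ be a reduction of $G_0$ by the
ten monomials $p^jz^l$ with $j\le4$, $l\le1$. Their orders are at most $4b+c$,
so (F2) holds. The terms subtracted from $G_0$ have order greater than $4b+c$.
Their images under $\pi_d$ thus have order greater than $4b+s$. By
(\ref{sigma}),
\[
\pi_d(xp^5)=\frac{5s}{m}\,\lambda\,y_s\,t^{4b+s}+\cdots,\qquad
\pi_d(p^4z)=(s-e)\,\lambda\,y_s\,t^{4b+s}+\cdots .
\]
Since $s(c-e)-c(s-e)=-e(s-c)$, we obtain
\begin{equation}\label{piG}
\pi_dG=-\frac{5e\lambda}{m(c-e)}\,(s-c)\,y_s\,t^{4b+s}+\cdots .
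\end{equation}
In particular $G\neq0$. The ten monomials represent all the classes divisible
by $2q$. Hence $G$ and $\pi_{2q}G$ have the same leading term, and
$\ord G=4b+\be_3$. This proves (F1).

Finally, set $v=\be_4-\be_3$. Comparing the two cases of (\ref{piH}) and of
(\ref{piG}), we see that $H$ and $G$ lie in $T_{q,v}$, with
\[
\sigma(H)=\frac{(\be_4-\be_1)\,y_{\be_4}}{(\be_3-\be_1)\,y_{\be_3}},\qquad
\sigma(G)=\frac{(\be_4-\be_2)\,y_{\be_4}}{(\be_3-\be_2)\,y_{\be_3}}.
\]
So $\sigma(G)/\sigma(H)=\chi(\be)$, and $\chi(\be)>1$ by (\ref{chi}). Since
$\be_4-c>v$, the series $p$ and $z$ lie in $T_{q,v}$ with $\sigma=0$.
q.e.d.

\begin{theorem}\label{cross}
Let $\be$ be admissible. There is always a branch in $\C^3$ whose semigroup is
of type $\be$. There is a Legendrian branch whose semigroup is of type $\be$ if
and only if $\chi(\be)=3$.
\end{theorem}
Proof. Define $b,c,h,v$ by (\ref{bchv}). Consider the branch
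\[
x=t^m,\qquad p=t^b+t^{\be_3}+3t^{\be_4},\qquad z=t^c+t^{\be_3}+t^{\be_4}.
\]
This parametrization is primitive, because $\gcd(\be_4,q)=1$. Set
$H=z^2-t^{2c}$ and $G=p^5-t^{5b}$. Then
\[
H=2t^{h}+\cdots,\qquad \pi_qH=2t^{h+v}+\cdots,
\]
\[
G=5t^{4b+\be_3}+\cdots,\qquad \pi_qG=15t^{4b+\be_3+v}+\cdots .
\]
Thus $(p,z,H,G)$ is a frame of ratio $3$. By lemma \ref{frame} the semigroup is
of type $\be$.

Next consider the Legendrian branch (\ref{param}) with
$y=t^{\be_1}+t^{\be_2}+t^{\be_3}+t^{\be_4}$. Here
$z=\sum_i(\be_i-\be_1)t^{\be_i}$. The series $H=z^2-(\be_2-\be_1)^2t^{2c}$ has
order $h$, so it is a reduction of $z^2$ of class $q$. By lemmata
\ref{legframe} and \ref{frame}, the semigroup is of type $\be$ when
$\chi(\be)=3$.

Conversely, let $S$ be the semigroup of a Legendrian branch, and assume that it
is of type $\be$. We may suppose that the branch has the form (\ref{param}).
The least element of $S$ not divisible by $m$ is $\ord p$. Hence $\ord p=b$.

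By (\ref{low}), $c=a_{10q}<2b$ is the order of an element of $O+Op+Oz$. The
series $z$ is zero or has a class different from those of $1$ and $p$. Hence
$\ord z=c$. Let $H$ be a reduction of $z^2$ by $\{1,p,z,p^2,pz\}$. These five
series and $H$ span $R_2$. Since $h=a_q<3b$, the same argument gives
$\ord H=h$.

We can now apply lemma \ref{legframe}. The first three exponents that it
attaches to the branch are $\be_1,\be_2,\be_3$. Write the fourth as $\be_3+v'$.
We obtain a frame with invariants $(b,c,h,v')$. Let us prove that $v'=v$.

By (T2) and lemma \ref{frame}(i), at least six of the seven classes $v+jq$,
$j\in C$, are of the form $v'+jq$, $j\in C$. Hence $v-v'\equiv rq\pmod m$ for
some $r\in\Z/20\Z$ such that $C\cap(C+r)$ has at least six elements.

The residue $r$ is not odd. Indeed, $C$ has only two odd elements, so for odd
$r$ the intersection has at most four elements. Suppose that $r$ is even and
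nonzero. Neither $\{11,13\}$ nor $\{0,2,10,12,18\}$ is invariant under a
nonzero translation of $\Z/20\Z$. The intersection then has at most $1+4$
elements. We conclude that $r=0$, that is, $v'\equiv v\pmod m$.

By (T2) and lemma \ref{frame}(ii), $b+c+2h+v=a_v=b+c+2h+v'$. Thus $v'=v$ and
the frame has ratio $\chi(\be)$. By (T3) and lemma \ref{frame}(iii),
$\chi(\be)=3$.
q.e.d.

\section{The decision problem}

Let $m$ be a multiple of $200$, so that $q=m/20$ is a multiple of $10$. By a
\emph{linear system} we mean a finite system of linear equations and
inequalities with integer coefficients.

\begin{lemma}\label{square}
There is a linear system $\Phi(n,s,a)$, in unknowns $n,s\in\N$ and
$a\in\N^{m-1}$, with the following property. Given $n$ and $s$, it has a
solution $a\in\mathcal L_m$ if and only if $s=n^2$.
\end{lemma}
Proof. Set
\[
\delta=q+mn,\qquad v=2\delta+1,\qquad k=6q^2+2q+(12q+2)mn+6m^2s,
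\]
\[
\be_1=a_{8q}+m,\qquad \be_2=\be_1+k,\qquad \be_3=\be_2+\delta,\qquad
\be_4=\be_3+v.
\]
Let $\Phi$ consist of the inequality $3h+v<7b$ and the conditions (T1), (T2)
and (T3). Since $v\equiv2q+1\pmod m$, the indices in these conditions do not
depend on the unknowns. So $\Phi$ is a linear system.

Since $10$ divides $q$, the integer $m$ divides $6q^2$, and $k\equiv2q\pmod m$.
Hence, if $a_{8q}\equiv 8q\pmod m$, the congruences required of an admissible
quadruple hold, and $\be_4\equiv1\pmod q$. For fixed $n$ and $s$, the
inequality $3h+v<7b$ holds whenever $b$ is large enough. By (\ref{chi}),
\[
\chi(\be)=3\iff kv=2\delta(k+\delta+v)\iff k=6\delta^2+2\delta\iff s=n^2.
\]
The lemma follows from theorem \ref{cross}.
q.e.d.

\begin{theorem}\label{undec}
Let $m$ be a multiple of $200$, and let $E\subset\N$ be recursively enumerable.
There is a linear system, in natural numbers $n,u_1,\ldots,u_l$ and vectors
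$a^1,\ldots,a^r\in\N^{m-1}$, such that $E$ is the set of values of $n$ at the
solutions with $a^1,\ldots,a^r\in\mathcal L_m$.

In particular, no algorithm decides whether a linear system has a solution in
natural numbers and Ap\'ery vectors of Legendrian branches of multiplicity $m$.
The set $\mathcal L_m$ is not semilinear.
\end{theorem}
Proof. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat},
there is a polynomial $Q$ with integer coefficients such that $n\in E$ if and
only if $Q(n,u)=0$ for some tuple $u$ of natural numbers. With additional
unknowns in $\N$, this equation becomes a system of linear equations and
equations $u=u'u''$. The identity $2u'u''=(u'+u'')^2-u'^2-u''^2$ replaces the
products by squares. We replace each equation $s=u^2$ by $\Phi(u,s,a)$, using a
new vector $a$ each time. Lemma \ref{square} gives the first assertion.

Taking a set $E$ that is not recursive, we get the second assertion. If
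$\mathcal L_m$ were semilinear, this set $E$ would be definable in $(\Z,+,<)$,
hence recursive.
q.e.d.

\medskip
Theorem \ref{undec} concerns infinite families of semigroups. Whether one given
semigroup is Legendrian can be decided by elimination over $\C$, since only
finitely many coefficients of (\ref{param}) are involved. We do not know the
least $m$ for which $\mathcal L_m$ fails to be semilinear, nor whether one can
take $r=1$ in theorem \ref{undec} for some $m$.

\end{document}
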